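\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\st}[1]{\mathsf{#1}^{[\,]}}
\newcommand{\X}{\mathsf X}\newcommand{\Y}{\mathsf Y}
\newcommand{\Z}{\mathsf Z}\newcommand{\N}{\mathsf N}
\newcommand{\Dia}{\lozenge}
\newcommand{\imp}{\supset}
\newcommand{\inp}{^{\bullet}}\newcommand{\out}{^{\circ}}
\newcommand{\fm}{\mathit{fm}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{Cut-Elimination for the Whole Constructive Modal Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
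Arisaka, Das and Stra\ss burger gave nested sequent systems for the extensions
of the constructive modal logic $\s{CK}$ by the axioms $\s d$, $\s t$, $\s b$,
$\s 4$ and $\s 5$. They proved cut-elimination for some of these systems and
conjectured it for a family covering all fifteen logics. We determine exactly
which of the 256 combinations of their rules admit cut. The conjecture holds
for 53 of the 56 systems it concerns and fails for the other three, all of
which are systems for $\s{CS5}$. Every set of axioms receives a modular
cut-free system. We also show that $\s{CK5}$ and $\s{CD5}$ are
EXPTIME-complete, and that $\s{CK45}$ and $\s{CD45}$ are PSPACE-complete.
\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}

The constructive modal logic $\s{CK}$ has two independent modalities $\Box$ and
$\Dia$. Its Hilbert system $\s{HCK}$ consists of intuitionistic propositional
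logic, the necessitation rule, and the schemes
\[
\s k_1\colon\ \Box(A\imp B)\imp(\Box A\imp\Box B)\qquad
\s k_2\colon\ \Box(A\imp B)\imp(\Dia A\imp\Dia B).
\]
Unlike the intuitionistic modal logic $\s{IK}$ \cite{Sim94}, it does not prove
that $\Dia$ distributes over $\vee$ and $\bot$, nor that
$(\Dia A\imp\Box B)\imp\Box(A\imp B)$. The 32 subsets of the axioms
\[
\begin{array}{ll}
\s d\colon\ \Box A\imp\Dia A &
\s 4\colon\ (\Dia\Dia A\imp\Dia A)\wedge(\Box A\imp\Box\Box A)\\
\s t\colon\ (A\imp\Dia A)\wedge(\Box A\imp A) &
\s 5\colon\ (\Dia A\imp\Box\Dia A)\wedge(\Dia\Box A\imp\Box A)\\
\s b\colon\ (A\imp\Box\Dia A)\wedge(\Dia\Box A\imp A)\qquad
\end{array}
\]
generate fifteen extensions of $\s{CK}$, the \emph{constructive modal cube}.

For the classical and intuitionistic cubes, cut-free nested sequent systems are
due to Br\"unnler \cite{Bru09} and Stra\ss burger \cite{Str13}. Marin and
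Stra\ss burger \cite{MS14} made them \emph{modular}: each axiom has fixed
rules, and every combination is complete. The constructive cube was taken up by
Arisaka, Das and Stra\ss burger \cite{ADS15}. They give logical rules for
$\s d,\s t,\s 4$ and structural rules for all five axioms, so there are 256 ways
to assemble a system. Their cut-elimination theorem
\cite[Theorem~6.3]{ADS15} covers 18 of them. It needs $\s 4$ whenever $\s b$ or
$\s 5$ is present, and so does not reach $\s{CK5}$, $\s{CD5}$, $\s{CKB}$,
$\s{CDB}$ or $\s{CTB}$. They conjectured that this hypothesis can be dropped
\cite[Conjecture~7.1]{ADS15}.

The closest later result is Pacheco's theorem that $\s{CKB}=\s{IKB}$
\cite{Pac24}. It makes the intuitionistic calculi available for the logics
containing $\s b$, though these calculi have different rules from those in the
conjecture. For $\s{CK5}$ and $\s{CD5}$ we know of no earlier cut-free calculus
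or decision procedure. A recent survey of the area is \cite{Sat26}.

In this work we settle the question for all 256 systems. Cut is admissible in
exactly 213 of them, and in each of the others one of three short formulas
needs a cut (Theorem~\ref{thm:main}). The conjecture turns out to be true for
fourteen of the fifteen logics. For $\s{CS5}$ it has exactly three exceptions,
which disappear when $\s d$ is given by its structural rule. We thus obtain
modular cut-free systems for the entire cube
(Corollary~\ref{cor:modular}).

Our proof is semantic. Its main ingredient is a finite auxiliary calculus in
which sequents have depth at most one and $\s 5$ is a rule for jumping into a
bracket. This calculus also gives optimal decision procedures
(Theorem~\ref{thm:complexity}). In particular $\s{CK5}$ is EXPTIME-complete,
whereas classical $\s{K5}$ is coNP-complete \cite{HR07}.

Several of the tools are borrowed. Proving cut-elimination by building a model
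from cut-free provability is a standard method, see e.g.\ \cite{Oka02}. Our
reading of $\Dia$ in Section~\ref{sec:flat} is in the style of Wijesekera's
segments \cite{Wij90} and of neighbourhood semantics \cite{Koj12}.
Section~\ref{sec:sym} uses the display property \cite{Bel82,Kas94}, propagation
rules \cite{GPT11,Lyo21}, and Simpson's labelled systems and models
\cite{Sim94}. The only result of \cite{ADS15} on which we rely is soundness.

%=====================================================================
\section{Preliminaries on Nested Sequents}

We follow the notation of \cite{ADS15}. Formulas are built from atoms and
$\bot$ by $\wedge,\vee,\imp,\Box,\Dia$. We write $\neg A$ for $A\imp\bot$ and
$\top$ for $\neg\bot$. In a sequent, a formula is marked as \emph{input}
$A\inp$ or as \emph{output} $A\out$. \emph{LHS sequents} $\Phi$ and \emph{RHS
sequents} $\Psi$ are given by
\[
\Phi::=\emptyset\mid A\inp\mid[\Phi]\mid\Phi,\Phi\qquad\qquad
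\Psi::=A\out\mid[\Phi,\Psi],
\]
where the comma is associative and commutative with unit $\emptyset$. A
\emph{full sequent} has the form $\Phi,\Psi$, and so contains exactly one
output formula. The letters $\Gamma,\Delta,\Sigma$ range over sequents of any
kind. We regard a sequent as a rooted tree, whose \emph{nodes} are the root and
the brackets. Its formula is defined by
\begin{gather*}
\fm(A\inp)=\fm(A\out)=A,\quad \fm(\emptyset)=\top,\quad
\fm(\Phi_1,\Phi_2)=\fm(\Phi_1)\wedge\fm(\Phi_2),\\
\fm([\Phi])=\Dia\fm(\Phi),\quad \fm(\Phi,\Psi)=\fm(\Phi)\imp\fm(\Psi),\quad
\fm([\Phi,\Psi])=\Box\fm(\Phi,\Psi).
\end{gather*}

A \emph{context} $\Gamma\{\ \}$ is a sequent with one hole. If it contains the
output formula, it can be written $\Gamma'\{\Lambda\{\ \},\Psi\}$, and its
\emph{output pruning} is $\Gamma^\Downarrow\{\ \}=\Gamma'\{\Lambda\{\ \}\}$.
Thus pruning deletes the whole branch leading to the output formula, from the
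node where it leaves the path to the hole. If the output formula is at the
root, only that formula is deleted.

%=====================================================================
\section{Nested Sequent Systems for the Constructive Cube}

Figure~\ref{fig:nck} shows the system $\s{NCK'}$ of \cite{ADS15}. The system
$\s{NCK}$ differs from it only in that $\Psi$ is omitted from the rule
$\Dia\inp$. All sequents in a proof are full, and a proof of a formula $A$ is a
proof of $A\out$.

\begin{figure}[t]
\begin{gather*}
\s{id}\,\frac{}{\Gamma\{a\inp,a\out\}}\qquad
\bot\inp\,\frac{}{\Gamma\{\bot\inp,\Psi\}}\qquad
\s c\,\frac{\Gamma\{\Phi,\Phi\}}{\Gamma\{\Phi\}}\\[1ex]
\wedge\inp\,\frac{\Gamma\{A\inp,B\inp\}}{\Gamma\{(A\wedge B)\inp\}}\qquad
\vee\inp\,\frac{\Gamma\{A\inp,\Psi\}\quad\Gamma\{B\inp,\Psi\}}
 {\Gamma\{(A\vee B)\inp,\Psi\}}\qquad
{\imp}\inp\,\frac{\Gamma^\Downarrow\{A\out\}\quad\Gamma\{B\inp\}}
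 {\Gamma\{(A\imp B)\inp\}}\\[1ex]
\wedge\out\,\frac{\Gamma\{A\out\}\quad\Gamma\{B\out\}}
 {\Gamma\{(A\wedge B)\out\}}\qquad
\vee\out\,\frac{\Gamma\{A_i\out\}}{\Gamma\{(A_1\vee A_2)\out\}}\qquad
{\imp}\out\,\frac{\Gamma\{A\inp,B\out\}}{\Gamma\{(A\imp B)\out\}}\\[1ex]
\Box\inp\,\frac{\Gamma\{[A\inp,\Delta]\}}{\Gamma\{\Box A\inp,[\Delta]\}}\quad\
\Box\out\,\frac{\Gamma\{[A\out]\}}{\Gamma\{\Box A\out\}}\quad\
\Dia\inp\,\frac{\Gamma\{[A\inp],\Psi\}}{\Gamma\{\Dia A\inp,\Psi\}}\quad\
\Dia\out\,\frac{\Gamma\{[A\out,\Delta]\}}{\Gamma\{\Dia A\out,[\Delta]\}}
\end{gather*}
\caption{System $\s{NCK'}$}\label{fig:nck}
\end{figure}

\begin{figure}[t]
\begin{gather*}
\s d\inp\,\frac{\Gamma\{[A\inp]\}}{\Gamma\{\Box A\inp\}}\qquad
\s t\inp\,\frac{\Gamma\{A\inp\}}{\Gamma\{\Box A\inp\}}\qquad
\s 4\inp\,\frac{\Gamma\{[\Box A\inp,\Delta]\}}{\Gamma\{\Box A\inp,[\Delta]\}}
\\[1ex]
\s d\out\,\frac{\Gamma\{[A\out]\}}{\Gamma\{\Dia A\out\}}\qquad
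\s t\out\,\frac{\Gamma\{A\out\}}{\Gamma\{\Dia A\out\}}\qquad
\s 4\out\,\frac{\Gamma\{[\Dia A\out,\Delta]\}}{\Gamma\{\Dia A\out,[\Delta]\}}
\\[1ex]
\st d\,\frac{\Gamma\{[\emptyset]\}}{\Gamma\{\emptyset\}}\quad\
\st t\,\frac{\Gamma\{[\Sigma]\}}{\Gamma\{\Sigma\}}\quad\
\st b\,\frac{\Gamma\{[[\Sigma],\Delta]\}}{\Gamma\{\Sigma,[\Delta]\}}\quad\
\st 4\,\frac{\Gamma\{[\Sigma]\}}{\Gamma\{[[\Sigma]]\}}\quad\
\st 5\,\frac{\Gamma\{[[\Sigma],\Delta]\}}{\Gamma\{[\Sigma],[\Delta]\}}
\end{gather*}
\caption{Logical and structural rules for the axioms}\label{fig:ax}
\end{figure}

Throughout the paper, $\X\subseteq\{\s d,\s t,\s 4\}$,
$\Y\subseteq\{\s d,\s t,\s b,\s 4,\s 5\}$ and $\Z=\X\cup\Y$. We write
$\N(\X,\Y)$, or just $\N$, for $\s{NCK'}$ together with the rules
$\s x\inp,\s x\out$ for $\s x\in\X$ and $\st y$ for $\s y\in\Y$, shown in
Figure~\ref{fig:ax}. Weakening and cut,
\[
\s w\,\frac{\Gamma\{\emptyset\}}{\Gamma\{\Phi\}}\qquad\qquad
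\s{cut}\,\frac{\Gamma^\Downarrow\{A\out\}\quad\Gamma\{A\inp\}}
 {\Gamma\{\emptyset\}},
\]
are not rules of $\N$.

\begin{definition}
The pair $\langle\X,\Y\rangle$ is \emph{symmetric} if $\s b\in\Y$ or
$\{\s t,\s 5\}\subseteq\Y$. It is \emph{defective} if one of the following
holds:
\begin{itemize}
\item[(D1)] it is not symmetric, $\s t\in\X$ and $\s 5\in\Y$;
\item[(D2)] it is not symmetric and $\s 4\in\Y\setminus\X$;
\item[(D3)] $\s d\in\X\setminus\Y$, $\s b\in\Y$, $\s t\notin\Z$, and $\Z$
contains $\s 4$ or $\s 5$.
\end{itemize}
\end{definition}

These conditions hold for 16, 24 and 7 pairs respectively. The only overlap
consists of four pairs satisfying (D1) and (D2), so 43 pairs are defective.

\begin{theorem}[Cut-Elimination]\label{thm:main}
For every pair $\langle\X,\Y\rangle$ the following are equivalent.
\begin{enumerate}
\item The pair is not defective.
\item $\N$ proves every full sequent whose formula is a theorem of
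$\s{HCK}+\Z$.
\item $\N$ proves every theorem of $\s{HCK}+\Z$.
\item $\N$ proves every sequent that is provable in $\N+\s{cut}$.
\end{enumerate}
The same holds if $\N$ is based on $\s{NCK}$ instead of $\s{NCK'}$.
\end{theorem}

We prove that (i) implies (ii) in Sections \ref{sec:flat} and \ref{sec:sym},
and finish the proof in Section~\ref{sec:cut}.

%=====================================================================
\section{Soundness and Admissible Rules}

\begin{theorem}[{Soundness, \cite[Theorem~4.1]{ADS15}}]\label{thm:sound}
Consider an instance of a rule of $\s{NCK}$, of $\s w$ or $\s{cut}$, or of a
rule associated above with $\X$ or $\Y$. Then $\s{HCK}+\Z$ proves that the
conjunction of the formulas of its premises implies the formula of its
conclusion. Hence the formula of every sequent provable with these rules is a
theorem of $\s{HCK}+\Z$.
\end{theorem}

To show that a formula is not a theorem we use algebras. A
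\emph{$\Z$-algebra} is a Heyting algebra with monotone operations $\Box$ and
$\Dia$ such that $\Box$ preserves finite meets (including the top element),
\begin{equation}\label{eq:k2}
\Box U\wedge\Dia V\le\Dia(U\wedge V),
\end{equation}
and the inequalities expressed by the axioms in $\Z$ hold. These conditions
validate $\s k_1$, $\s k_2$ and necessitation. So every theorem of
$\s{HCK}+\Z$ takes the top value in every $\Z$-algebra, under every valuation.

\begin{lemma}\label{lem:root}
The following hold for every pair $\langle\X,\Y\rangle$.
\begin{enumerate}
\item If $\N$ proves $\Gamma$, then it proves $[\Gamma]$ and $\Phi,\Gamma$.
\item If $\s x\in\Z\cap\{\s d,\s t\}$, then the instances of $\s x\inp$ and
$\s x\out$ with principal formula at the root are admissible in $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the same operation to every sequent of the proof. Both
operations commute with pruning. For (ii) we may assume $\s x\in\Y$. From
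$[A\inp],\Sigma$ we get $\Box A\inp,[\emptyset],\Sigma$ by $\Box\inp$, and then
$\Box A\inp,\Sigma$ by $\st d$. From $A\inp,\Sigma$ we get $[A\inp,\Sigma]$ by
(i), then $\Box A\inp,[\Sigma]$ by $\Box\inp$, and then $\Box A\inp,\Sigma$ by
$\st t$. For the output rules, use $\Dia\out$ in place of $\Box\inp$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $\s 4\notin\Y$. Then $\s w$ is admissible in $\N$, and condition (iii) of
Theorem~\ref{thm:main} implies condition (ii).
\end{lemma}

\begin{proof}
Take an instance of a rule other than $\st 4$ and a node of its conclusion. In
each premise this node has one copy, or two (under $\s c$), or none (if it is
pruned). Adding $\Phi$ to the node and to its copies gives an instance of the
same rule. So $\s w$ is height-preserving admissible, by induction on height.

Next, the replacements
\[
(A\wedge B)\inp\mapsto A\inp,B\inp\qquad \Dia A\inp\mapsto[A\inp]\qquad
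(A\imp B)\out\mapsto A\inp,B\out\qquad \Box A\out\mapsto[A\out]
\]
are height-preserving admissible in any context, again by induction on height.
If the replaced formula is decomposed by the last rule, take the premise.
Otherwise replace its copies in the premises and apply the rule again. The only
adjustment is in the left premise of ${\imp}\inp$, which may need a weakening
by $A\inp$ if $(A\imp B)\out$ was pruned.

Now assume (iii), and let $\fm(\Gamma)$ be a theorem. Form $\Gamma'$ by adding
$p\inp$ to every node of $\Gamma$, where $p$ is a fresh atom. Then
$\fm(\Gamma')$ is a theorem by soundness of $\s w$, and it can be computed
without the clause for $\emptyset$. The replacements above turn a proof of
$\fm(\Gamma')$ into a proof of $\Gamma'$. In that proof $p$ occurs only as
$p\inp$, so it is never used by $\s{id}$. Erasing it everywhere leaves a proof
of $\Gamma$.
\end{proof}

%=====================================================================
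\section{Completeness without Symmetry}\label{sec:flat}

\begin{theorem}\label{thm:flat}
If $\langle\X,\Y\rangle$ is neither symmetric nor defective, then $\N$ proves
every full sequent whose formula is a theorem of $\s{HCK}+\Z$.
\end{theorem}

Fix such a pair for this section. Then $\s b\notin\Z$ and
$\{\s t,\s 5\}\not\subseteq\Z$, and $\s 4\in\Z$ implies $\s 4\in\X$. Deleting
$\s 4$ from $\Y$ therefore leaves $\Z$ unchanged, so we may assume
$\s 4\notin\Y$.

\subsection{The flat calculus}
Fix a finite set $S$ of formulas closed under subformulas. A \emph{state} is a
set $w\subseteq S\cup(S\times S)$ such that $\langle B,A\rangle\in w$ implies
$\langle B,B\rangle\in w$. We put $w_B=\{A:\langle B,A\rangle\in w\}$, and call
$B$ a \emph{name} of $w$ if $w_B\ne\emptyset$. The state $w$ stands for the LHS
sequent $\overline w$ consisting of $A\inp$ for each formula $A\in w$, and of
one bracket $[w_B\inp]$ for each name $B$. We write $w+i$ for $w\cup\{i\}$. The
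formulas and the brackets that $w$ passes to its successors are
\begin{align*}
w^-&=\{A:\Box A\in w\}\cup\{\Box A:\Box A\in w\text{ and }\s 4\in\Z\},\\
\beta(w)&=\begin{cases}w\cap(S\times S)&\text{if }\s 5\in\Z,\\
\emptyset&\text{otherwise.}\end{cases}
\end{align*}
A \emph{goal} $\gamma$ is a formula $C\in S$, or an expression $[\Theta;C]$
with $\Theta\subseteq S$ and $C\in S$. The \emph{flat sequents}
$w\Rightarrow C$ and $w\Rightarrow[\Theta;C]$ stand for $\overline w,C\out$ and
$\overline w,[\Theta\inp,C\out]$. We write $\vdash w\Rightarrow\gamma$ for
derivability by the rules of Figure~\ref{fig:flat}.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{rule}&\text{condition}&\text{premises}\\\hline
\s{ax}&\bot\in w,\text{ or }\gamma\text{ is an atom in }w&\text{none}\\
\wedge L&A\wedge B\in w&w+A+B\Rightarrow\gamma\\
\vee L&A\vee B\in w&w+A\Rightarrow\gamma\ \text{ and }\ w+B\Rightarrow\gamma\\
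{\imp}L&A\imp B\in w&w\Rightarrow A\ \text{ and }\ w+B\Rightarrow\gamma\\
\Dia L&\Dia B\in w&w+\langle B,B\rangle\Rightarrow\gamma\\
\Box L&A\in w^-,\ B\text{ a name of }w&w+\langle B,A\rangle\Rightarrow\gamma\\
\s dL&\s d\in\Z,\ \Box B\in w&w+\langle B,B\rangle\Rightarrow\gamma\\
\s tL&\s t\in\Z,\ \Box A\in w&w+A\Rightarrow\gamma\\\hline
\wedge R&\gamma=A\wedge B&w\Rightarrow A\ \text{ and }\ w\Rightarrow B\\
\vee R&\gamma=A_1\vee A_2&w\Rightarrow A_i\\
{\imp}R&\gamma=A\imp B&w+A\Rightarrow B\\
\Box R&\gamma=\Box C&w\Rightarrow[\emptyset;C]\\
\Dia R&\gamma=\Dia C,\ B\text{ a name of }w&w\Rightarrow[w_B;C]\\
\s dR&\s d\in\Z,\ \gamma=\Dia C&w\Rightarrow[\emptyset;C]\\
\s tR&\s t\in\Z,\ \gamma=\Dia C&w\Rightarrow C\\
\s 4R&\s 4\in\Z,\ \gamma=\Dia C,\ B\text{ a name of }w&
 w\Rightarrow[w_B;\Dia C]\\\hline
\s{enter}&\gamma=[\Theta;C]&\Theta\cup w^-\cup\beta(w)\Rightarrow C\\
\s{jump}&\s 5\in\Z,\ \gamma=[\Theta;C],\ B\text{ a name of }w&
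 w_B\cup w^-\cup\beta(w)\Rightarrow[\Theta\cup w^-;C]
\end{array}
\]
\caption{The flat calculus. Every rule has conclusion $w\Rightarrow\gamma$.}
\label{fig:flat}
\end{figure}

Read upwards, $\s{jump}$ makes the contents of one bracket the new root, and
takes along all the brackets, including that of the goal. Repeated jumps let
these brackets collect formulas without any increase in depth.

Derivability is \emph{monotone}: it is preserved by enlarging $w$, and by
enlarging $\Theta$ in a goal. Indeed, any rule that applies to the smaller
conclusion applies to the larger one, with larger premises.

\begin{lemma}\label{lem:embed}
If $\vdash w\Rightarrow\gamma$, then $\N$ proves the corresponding nested
sequent.
\end{lemma}

\begin{proof}
We show that each flat rule is admissible. By $\s c$ and Lemma~\ref{lem:inv},
repetitions of input formulas and input brackets do not matter. With this
understood, each rule other than $\s{enter}$ and $\s{jump}$ either has its
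conclusion as a premise, or is a rule of $\N$ or of Lemma~\ref{lem:root}(ii)
applied at the root. (For $\Box L$ it is $\Box\inp$ or $\s 4\inp$.) At the root
the requirement on $\Psi$ in $\bot\inp,\vee\inp,\Dia\inp$ is always met, and
pruning deletes exactly the goal.

For $\s{enter}$, enclose the premise in a bracket by Lemma~\ref{lem:root}(i).
Move the brackets of $\beta(w)$, if any, out of it by $\st 5$, and weaken. This
gives $\overline w,[\Theta\inp,(w^-)\inp,C\out]$. Now remove $(w^-)\inp$ using
$\Box\inp$, $\s c$, and $\s 4\inp$ if $\s 4\in\Z$.

For $\s{jump}$, do the same, but also move out the bracket of the goal. This
gives
\[
\overline w,\ [w_B\inp,(w^-)\inp],\ [\Theta\inp,(w^-)\inp,C\out].
\]
Remove both copies of $(w^-)\inp$ as before, and contract $[w_B\inp]$ with its
copy in $\overline w$.
\end{proof}

\subsection{A finite algebra}
A state $w$ is \emph{saturated} if:
\begin{itemize}
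\item[(S1)] $\bot\notin w$; if $A\wedge B\in w$ then $A,B\in w$; if
$A\vee B\in w$ then $A\in w$ or $B\in w$; if $A\imp B\in w$ and
$\vdash w\Rightarrow A$ then $B\in w$;
\item[(S2)] if $\Dia B\in w$, or if $\s d\in\Z$ and $\Box B\in w$, then $B$ is
a name of $w$;
\item[(S3)] $w^-\subseteq w_B$ for every name $B$ of $w$;
\item[(S4)] if $\s t\in\Z$ then $w^-\subseteq w$.
\end{itemize}
Let $W$ be the set of saturated states, ordered by inclusion.

\begin{lemma}\label{lem:sat}
If $\nvdash w\Rightarrow\gamma$, then $\nvdash v\Rightarrow\gamma$ for some
$v\in W$ with $w\subseteq v$.
\end{lemma}

\begin{proof}
Take a maximal state $v\supseteq w$ with $\nvdash v\Rightarrow\gamma$. If a
saturation condition failed, then $\s{ax}$ or the corresponding left rule would
derive $v\Rightarrow\gamma$.
\end{proof}

\begin{definition}
A \emph{cluster} is a state $\kappa$ such that, for every name $B$ of $\kappa$:
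\begin{itemize}
\item[(C1)] $\kappa\cap S\subseteq\kappa_B$;
\item[(C2)] there is $u\in W$ with $\kappa\cup\kappa_B\subseteq u$ and
$u^-\cup\beta(u)\subseteq\kappa$.
\end{itemize}
For $w,v\in W$, let $wRv$ hold if $w^-\subseteq v$ and
$\beta(w)\subseteq\kappa\subseteq v$ for some cluster $\kappa$. We then say
that $wRv$ holds \emph{via} $\kappa$. Put $R(w)=\{v:wRv\}$ and
$R_B(w)=\{v\in R(w):w_B\subseteq v\}$.
\end{definition}

The empty state is a cluster. So if $\beta(w)=\emptyset$, then $wRv$ just means
$w^-\subseteq v$. For $C\in S$, let $P(C)=\{w\in W:{}\vdash w\Rightarrow C\}$.
This is an up-set by monotonicity. The next lemma is where $\s{jump}$ is used.

\begin{lemma}\label{lem:exist}
Let $w\in W$. If every $v\in R(w)$ with $\Theta\subseteq v$ lies in $P(C)$,
then $\vdash w\Rightarrow[\Theta;C]$.
\end{lemma}

\begin{proof}
Suppose $\nvdash w\Rightarrow[\Theta;C]$. We find $v\in R(w)\setminus P(C)$
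with $\Theta\subseteq v$. If $\s 5\notin\Z$, then
$\nvdash\Theta\cup w^-\Rightarrow C$ by $\s{enter}$, and Lemma~\ref{lem:sat}
gives $v$.

Let $\s 5\in\Z$. Call a pair \emph{open} if it has the form
$(\beta(u),\Theta_0\cup u^-)$ for a state $u$ and a set $\Theta_0$ with
$\nvdash u\Rightarrow[\Theta_0;C]$. Among the open pairs that include
$(\beta(w),\Theta\cup w^-)$ componentwise, choose a maximal one
$(\mathcal B,\Theta')$, arising from $u$ and $\Theta_0$.

Let $B$ be a name of $\mathcal B$. By $\s{jump}$ and Lemma~\ref{lem:sat}, there
is $u^B\in W$ with
\[
\mathcal B_B\cup\mathcal B\subseteq u^B\qquad\text{and}\qquad
\nvdash u^B\Rightarrow[\Theta';C].
\]
The pair $(\beta(u^B),\Theta'\cup(u^B)^-)$ is open. By maximality,
$\beta(u^B)=\mathcal B$ and $(u^B)^-\subseteq\Theta'$. Define
\[
\kappa=\mathcal B\cup\bigcup_B(u^B)^-,
\]
where $B$ ranges over the names of $\mathcal B$. Each $u^B$ has the same
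brackets as $\kappa$ and satisfies (S3), so $\kappa$ satisfies (C1). Hence
$\kappa\cup\kappa_B=\mathcal B\cup\mathcal B_B\subseteq u^B$, and $u^B$
witnesses (C2). So $\kappa$ is a cluster.

Finally, $\nvdash\Theta'\cup\mathcal B\Rightarrow C$, since otherwise
$\s{enter}$ would derive $u\Rightarrow[\Theta_0;C]$. Extend
$\Theta'\cup\mathcal B$ to some $v\in W\setminus P(C)$. Then
$\Theta\cup w^-\subseteq v$ and $\beta(w)\subseteq\kappa\subseteq v$, as
required.
\end{proof}

For an up-set $U$ of $W$ define $\Box U=\{w:R(w)\subseteq U\}$ and
\[
f(U)=\begin{cases}
W&\text{if }\s d\in\Z\text{ and }U=W,\\
\{w:R_B(w)\subseteq U\text{ for some name $B$ of }w\}&\text{otherwise.}
\end{cases}
\]
These are up-sets, because $R(w)$ and $R_B(w)$ shrink as $w$ grows. Let
$g(U)=f(U)\cup U$ if $\s t\in\Z$, and $g(U)=f(U)$ otherwise. If
$\s 4\notin\Z$, put $\Dia U=g(U)$. If $\s 4\in\Z$, let $\Dia U$ be the least
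up-set $V$ with $g(U)\cup f(V)\subseteq V$, so that
$\Dia U=g(U)\cup f(\Dia U)$. All these operations are monotone.

\begin{lemma}\label{lem:alg}
The up-sets of $W$ form a $\Z$-algebra.
\end{lemma}

\begin{proof}
Clearly $\Box$ preserves finite meets. We check the other conditions, each
axiom under the assumption that it belongs to $\Z$.

\emph{Axiom $\s d$.} We show $\Box U\subseteq f(U)$. Let $w\in\Box U$. If $w$
has a name, then $w\in f(U)$. Otherwise $w^-=\beta(w)=\emptyset$ by (S2). Then
$R(w)=W$, so $U=W$ and $f(U)=W$.

\emph{Axiom $\s t$.} Here $\s 5\notin\Z$, so $R$ is reflexive by (S4). Hence
$\Box U\subseteq U$. Also $U\subseteq g(U)\subseteq\Dia U$.

\emph{Axiom $\s 4$.} If $wRv$, then $w^-\subseteq v^-$ and
$\beta(w)\subseteq\beta(v)$, so $R(v)\subseteq R(w)$. Hence
$\Box U\subseteq\Box\Box U$. Since $f(\Dia U)\subseteq\Dia U$, also
$g(\Dia U)\subseteq\Dia U$. Minimality gives $\Dia\Dia U\subseteq\Dia U$.

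\emph{Inequality \eqref{eq:k2}.} We have $\Box U\cap f(V)\subseteq f(U\cap V)$.
For the second clause of $f$ this is immediate, and for the first it is the
inclusion shown under $\s d$. The same inclusion follows for $g$, which settles
the case $\s 4\notin\Z$. If $\s 4\in\Z$, let $V'$ be the largest up-set with
$\Box U\cap V'\subseteq\Dia(U\cap V)$. Then $g(V)\subseteq V'$. Also
$f(V')\subseteq V'$, since
\[
\Box U\cap f(V')\subseteq\Box\Box U\cap f(V')\subseteq f(\Box U\cap V')
\subseteq f(\Dia(U\cap V))\subseteq\Dia(U\cap V).
\]
So $\Dia V\subseteq V'$.

\emph{Axiom $\s 5$.} We first show
\begin{equation}\label{eq:five}
f(\Box U)\subseteq\Box U\qquad\text{and}\qquad f(U)\subseteq\Box f(U).
\end{equation}
Each is trivial when its left side is given by the first clause of $f$. So let
$B$ be a name of $w$, and let $wRv$ via $\kappa$. Then $B$ is a name of
$\kappa$ and of $v$, and by (S3)
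\begin{equation}\label{eq:chain}
w^-\subseteq w_B\subseteq\kappa_B\subseteq v_B.
\end{equation}
Suppose $R_B(w)\subseteq\Box U$, and take $u$ as in (C2). By \eqref{eq:chain},
$wRu$ via $\kappa$ and $w_B\subseteq u$, so $u\in\Box U$. Also $uRv$ via
$\kappa$. Hence $v\in U$, which proves the first inclusion.

Suppose instead $R_B(w)\subseteq U$, and let $x\in R_B(v)$. Then $x$ includes
$\beta(v)$ and $v_B$. By (C1) and \eqref{eq:chain} it includes $\kappa$, $w^-$
and $w_B$. So $x\in R_B(w)\subseteq U$. Hence $v\in f(U)$, which proves the
second inclusion.

As $\s t\notin\Z$ we have $g=f$, so \eqref{eq:five} suffices when
$\s 4\notin\Z$. When $\s 4\in\Z$, the first inclusion gives
$\Dia\Box U\subseteq\Box U$ by minimality. The second gives
$\Dia U=f(U)\cup f(\Dia U)\subseteq\Box f(U)\cup\Box f(\Dia U)
\subseteq\Box\Dia U$.
\end{proof}

Let $\val A$ be the value of $A$ under the valuation
$\val a=\{w\in W:a\in w\}$.

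\begin{lemma}\label{lem:truth}
For every $C\in S$ we have $\{w\in W:C\in w\}\subseteq\val C\subseteq P(C)$.
\end{lemma}

\begin{proof}
By induction on $C$. Atoms, $\bot$, $\wedge$ and $\vee$ follow from (S1),
$\s{ax}$, $\wedge R$ and $\vee R$.

Let $C=A\imp B$. If $C\in w\subseteq v\in\val A$, then
$\vdash v\Rightarrow A$, so $B\in v$ and $v\in\val B$. If $w\notin P(C)$, then
$\nvdash w+A\Rightarrow B$, and Lemma~\ref{lem:sat} gives an extension of $w$
in $\val A\setminus\val B$.

Let $C=\Box A$. If $C\in w$, then every member of $R(w)$ contains $A$, so
$w\in\val C$. If $w\in\val C$, then $R(w)\subseteq P(A)$, and
Lemma~\ref{lem:exist} and $\Box R$ give $w\in P(C)$.

Let $C=\Dia A$. If $C\in w$, then $A$ is a name of $w$ and $A\in w_A$. So
$R_A(w)\subseteq\val A$ and $w\in\val C$. For the other inclusion,
Lemma~\ref{lem:exist} gives $f(P(A))\subseteq P(C)$, using $\s dR$ for the
first clause of $f$ and $\Dia R$ for the second. Using $\s tR$ if $\s t\in\Z$,
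we get $g(P(A))\subseteq P(C)$. If $\s 4\in\Z$, then Lemma~\ref{lem:exist} and
$\s 4R$ also give $f(P(C))\subseteq P(C)$, the first clause being trivial. In
all cases $\val C\subseteq\Dia P(A)\subseteq P(C)$.
\end{proof}

\begin{proposition}\label{prop:flat}
A formula $C\in S$ is a theorem of $\s{HCK}+\Z$ if and only if
$\vdash\emptyset\Rightarrow C$.
\end{proposition}

\begin{proof}
If $C$ is a theorem, then $W=\val C\subseteq P(C)$ by Lemmas \ref{lem:alg} and
\ref{lem:truth}. So $\vdash\emptyset\Rightarrow C$ by Lemma~\ref{lem:sat}. The
converse follows from Lemma~\ref{lem:embed} and Theorem~\ref{thm:sound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By Proposition~\ref{prop:flat} and Lemma~\ref{lem:embed}, $\N$ proves every
theorem of $\s{HCK}+\Z$. Lemma~\ref{lem:inv} extends this to sequents.
\end{proof}

%=====================================================================
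\section{Completeness with Symmetry}\label{sec:sym}

\begin{theorem}\label{thm:sym}
If $\langle\X,\Y\rangle$ is symmetric and not defective, then $\N$ proves every
full sequent whose formula is a theorem of $\s{HCK}+\Z$.
\end{theorem}

In this section the pair is symmetric. We may use $\st b$, since it is either
in $\N$ or is derived by $\st 5$ followed by $\st t$. The pair is allowed to be
defective until Lemma~\ref{lem:leaf}.

\begin{lemma}\label{lem:display}
$\N$ proves $\Sigma,[\Delta]$ if and only if it proves $[\Sigma],\Delta$. Hence
provability does not depend on which node of a sequent is taken as its root.
\end{lemma}

\begin{proof}
From $[\Sigma],\Delta$ we get $[[\Sigma],\Delta]$ by Lemma~\ref{lem:root}(i),
and then $\Sigma,[\Delta]$ by $\st b$. The converse is the same argument with
$\Sigma$ and $\Delta$ exchanged.
\end{proof}

A \emph{labelled tree} $G$ is a nonempty countable undirected tree with a set
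$G(x)$ of formulas at each node $x$. Nodes come from a fixed uncountable set,
so fresh ones always exist. We call $G$ \emph{finite} if the tree and all its
labels are finite. We write $G\subseteq H$ if $G$ is a subtree of $H$ and
$G(x)\subseteq H(x)$ for all nodes $x$ of $G$. The tree $G+x{:}A$ has $A$ added
to $G(x)$. The tree $G+xy$ has a fresh leaf $y$, with empty label, attached
to~$x$.

Let $xR_Gy$ hold if $G$ has a walk of length $k$ from $x$ to $y$ (nodes may
repeat), where
\[
k=1,\qquad\text{or }k=0\text{ and }\s t\in\Z,\qquad
\text{or }k\ge2\text{ and }\Z\cap\{\s 4,\s 5\}\ne\emptyset.
\]
For finite $G$, the judgement $G\vdash z{:}C$ is defined inductively by
Figure~\ref{fig:tree}. It stands for the nested sequent with tree $G$, the
labels as input formulas, and $C\out$ at $z$. By Lemma~\ref{lem:display} we may
choose the root freely.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
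\text{rule}&\text{condition}&\text{premises}\\\hline
\s{ax}&\bot\in G(x),\text{ or $C$ is an atom in }G(z)&\text{none}\\
\s{mon}&H\subseteq G&H\vdash z{:}C\\
\wedge L&A\wedge B\in G(x)&G+x{:}A+x{:}B\vdash z{:}C\\
\vee L&A\vee B\in G(x)&
 G+x{:}A\vdash z{:}C\ \text{ and }\ G+x{:}B\vdash z{:}C\\
{\imp}L&A\imp B\in G(x)&G\vdash x{:}A\ \text{ and }\ G+x{:}B\vdash z{:}C\\
\Box L&\Box A\in G(x),\ xR_Gy&G+y{:}A\vdash z{:}C\\
\Dia L&\Dia A\in G(x)&G+xy+y{:}A\vdash z{:}C\\\hline
\wedge R&C=A\wedge B&G\vdash z{:}A\ \text{ and }\ G\vdash z{:}B\\
\vee R&C=A_1\vee A_2&G\vdash z{:}A_i\\
{\imp}R&C=A\imp B&G+z{:}A\vdash z{:}B\\
\Box R&C=\Box A&G+zy\vdash y{:}A\\
\Dia R&C=\Dia A,\ zR_Gy&G\vdash y{:}A
\end{array}
\]
\caption{Rules for labelled trees. Every rule has conclusion $G\vdash z{:}C$.}
\label{fig:tree}
\end{figure}

\begin{lemma}\label{lem:simul}
Read as rules on nested sequents, the rules of Figure~\ref{fig:tree} are
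admissible in $\N$. In particular, if $G\vdash z{:}C$, then $\N$ proves the
corresponding sequent.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:root}(i) and \ref{lem:display} we can weaken at any node.
This gives $\s{mon}$, and together with $\s c$ it lets us ignore repeated input
formulas. For ${\imp}L$, take $z$ as the root. Pruning then deletes only
$C\out$, so ${\imp}\inp$ applies. For the remaining rules other than $\Box L$
and $\Dia R$, take the node of the principal formula as the root and use the
matching rule of $\s{NCK'}$.

We treat $\Box L$ and $\Dia R$ together. For $\Box L$, let $T$ be $G$ with
$C\out$ at $z$, and let $D=A\inp$ and $M=\Box A\inp$. For $\Dia R$, let $T=G$,
$x=z$, $D=A\out$ and $M=\Dia A\out$. Write $T\langle x,\Delta\rangle$ for $T$
with the sequent $\Delta$ inserted at $x$. We are given a proof of
$T\langle y,D\rangle$ and a walk $x=x_0,\dots,x_k=y$ witnessing $xR_Gy$. We
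must prove $T\langle x,M\rangle$.

If $k=0$, take $x$ as the root and use Lemma~\ref{lem:root}(ii). Let $k\ge1$,
and let $\Sigma$ be $T$ rooted at $y$. From $D,\Sigma$ we obtain $[D,\Sigma]$,
then $M,[\Sigma]$ by $\Box\inp$ or $\Dia\out$, and then $[M],\Sigma$ by
Lemma~\ref{lem:display}. So $T\langle y,[M]\rangle$ is provable. With $x_i$ as
the root, the inference
\begin{equation}\label{eq:step}
\text{from}\quad T\langle x_{i+1},[\Delta]\rangle\quad\text{to}\quad
T\langle x_i,\Delta\rangle
\end{equation}
is an instance of $\st b$. Hence $T\langle x_{k-1},M\rangle$ is provable, which
settles $k=1$.

Let $k\ge2$. If $\s 4\in\X$, then $\s 4\inp$ or $\s 4\out$, with root $x_i$,
leads from $T\langle x_{i+1},M\rangle$ to $T\langle x_i,M\rangle$, and we are
done. Otherwise $\Y$ contains $\s 4$ or $\s 5$, and we can pass from
$\Sigma,[\Delta]$ to $\Sigma,[[\Delta]]$. In the first case this is $\st 4$. In
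the second we pass to $[\Sigma,[\Delta]]$, then to $[\Sigma],[\Delta]$ by
$\st 5$, and apply Lemma~\ref{lem:display}. So we can prove
$T\langle y,[\cdots[M]\cdots]\rangle$ with $k$ pairs of brackets. Now apply
\eqref{eq:step} $k$ times.
\end{proof}

Figure~\ref{fig:tree} has no rule for $\s d$, because $R_G$ is serial as soon
as $G$ has an edge. The next lemma supplies that edge. It is the only place
where (D3) must be excluded.

\begin{lemma}\label{lem:leaf}
Let the pair be non-defective, with $\s d\in\Z$ and $\s t\notin\Z$. Let $G$ be
finite, and let $y\ne z$ be a leaf of $G$ with empty label. If
$G\vdash z{:}C$, then $\N$ proves the corresponding sequent with the node $y$
deleted.
\end{lemma}

\begin{proof}
If $\s d\in\Y$, use Lemma~\ref{lem:simul} and $\st d$. Otherwise $\s d\in\X$.
Symmetry gives $\s b\in\Y$, and the failure of (D3) gives $\Z=\{\s d,\s b\}$.
So $R_G$ is adjacency. We use induction on the derivation of $G\vdash z{:}C$.
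The principal formula of its last rule, if any, is not at $y$.

If the last rule is $\Box L$ or $\Dia R$ with target $y$, then its principal
formula is at the neighbour of $y$. By Lemma~\ref{lem:simul} the premise is
provable in $\N$, and in it the leaf $y$ is $[A\inp]$ or $[A\out]$. Apply
$\s d\inp$ and $\s c$, or apply $\s d\out$. If the last rule is $\s{mon}$ and
$y$ is absent from the premise, use Lemma~\ref{lem:simul} directly.

In all other cases $y$ is, in each premise, a leaf with empty label that does
not carry the output formula. Deleting it throughout leaves an instance of the
same rule. So the induction hypothesis and Lemma~\ref{lem:simul} apply.
\end{proof}

For infinite $G$, let $G\vdash z{:}C$ mean that $H\vdash z{:}C$ for some finite
$H\subseteq G$. The rules of Figure~\ref{fig:tree} remain valid, since by
$\s{mon}$ each instance can be carried out in a large enough finite subtree.
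Call $G$ \emph{saturated} if the following hold at every node $x$:
\begin{itemize}
\item $\bot\notin G(x)$; if $A\wedge B\in G(x)$ then $A,B\in G(x)$; if
$A\vee B\in G(x)$ then $A\in G(x)$ or $B\in G(x)$;
\item if $A\imp B\in G(x)$ and $G\vdash x{:}A$, then $B\in G(x)$;
\item if $\Box A\in G(x)$ and $xR_Gy$, then $A\in G(y)$;
\item if $\Dia A\in G(x)$, then $A\in G(y)$ for some neighbour $y$ of $x$.
\end{itemize}

\begin{lemma}\label{lem:treesat}
If $G\nvdash z{:}C$, then $H\nvdash z{:}C$ for some saturated $H\supseteq G$.
\end{lemma}

\begin{proof}
By $\s{ax}$, no label contains $\bot$. By the left rules, any single failure of
another condition can be repaired by a finite extension that keeps $z{:}C$
underivable. Build a chain $G=G_0\subseteq G_1\subseteq\cdots$ by such repairs,
visiting infinitely often each of the countably many instances of the
conditions that arise. Let $H$ be its union. Derivability in $H$ and the
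relation $R_H$ have finite witnesses, which lie in some $G_n$. So $H$ is
saturated and $H\nvdash z{:}C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Suppose that $\N$ does not prove $\Gamma$. Let $G_0$ be the tree of $\Gamma$
labelled by its input formulas, and let the output formula be $C$ at $z$. By
Lemma~\ref{lem:simul} and weakening, $G_0\nvdash z{:}C$. If $\s d\in\Z$ and
$\s t\notin\Z$, replace $G_0$ by $G_0+zy$. By Lemma~\ref{lem:leaf} we still
have $G_0\nvdash z{:}C$.

Consider the pairs $(G,x)$ where $G\supseteq G_0$ is saturated and $x$ is a
node of $G$. Order them by $(G,x)\le(H,y)$ if $G\subseteq H$ and $x=y$. On
up-sets define
\begin{align*}
\Box U&=\{(G,x):(H,y)\in U\text{ for all saturated }H\supseteq G
 \text{ and all $y$ with }xR_Hy\},\\
\Dia U&=\{(G,x):(G,y)\in U\text{ for some $y$ with }xR_Gy\}.
\end{align*}
As $R_G\subseteq R_H$ for $G\subseteq H$, these are up-sets. Clearly $\Box$
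preserves finite meets and \eqref{eq:k2} holds. Each $R_G$ is symmetric. It is
reflexive if $\s t\in\Z$, and serial if $\s d\in\Z$. If $\Z$ contains $\s 4$ or
$\s 5$, it is total or empty, hence transitive and Euclidean. Each of these
properties, with $R_G\subseteq R_H$, gives both halves of the corresponding
axiom. For example, let $xR_Gy$ and $(G,y)\in\Box U$. If $H\supseteq G$ and
$xR_Hy'$, then $yR_Hy'$ by Euclideanness, so $(H,y')\in U$. This shows
$\Dia\Box U\subseteq\Box U$. Thus we have a $\Z$-algebra.

Let $\val a=\{(G,x):a\in G(x)\}$. We claim that
\[
A\in G(x)\ \Longrightarrow\ (G,x)\in\val A\ \Longrightarrow\ G\vdash x{:}A,
\]
by induction on $A$. In each case the first implication follows from saturation
and the induction hypothesis. The second follows from $\s{ax}$ and the right
rules when $A$ is an atom, a conjunction, a disjunction or a $\Dia$-formula,
and is vacuous for $\bot$. If $G\nvdash x{:}A\imp B$, then
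$G+x{:}A\nvdash x{:}B$, and Lemma~\ref{lem:treesat} gives $H\supseteq G$ with
$(H,x)\in\val A\setminus\val B$. If $G\nvdash x{:}\Box A$, then
$G+xy\nvdash y{:}A$, and the same lemma gives $H\supseteq G$ with $xR_Hy$ and
$(H,y)\notin\val A$. This proves the claim.

Choose a saturated $G\supseteq G_0$ with $G\nvdash z{:}C$. By the claim, each
input formula of $\Gamma$ holds at its node in $G$, and $C$ fails at $(G,z)$.
By induction on subsequents of $\Gamma$, the formula of each LHS subsequent
holds at its node, and that of each RHS or full subsequent fails at its node.
So $\fm(\Gamma)$ is not a theorem.
\end{proof}

%=====================================================================
\section{Cut-Elimination}\label{sec:cut}

It remains to show that each defect makes cut indispensable.

\begin{proposition}\label{prop:counter}
Let $a$ and $e$ be distinct atoms. Under (D1), (D2) and (D3) respectively, the
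formula
\[
a\imp\Box\Dia a,\qquad\Box a\imp\Box(e\imp\Box a),\qquad a\imp\Dia a
\]
is provable in $\N+\s{cut}$ but not in $\N$, whether $\N$ is based on
$\s{NCK'}$ or on $\s{NCK}$.
\end{proposition}

\begin{proof}
We read all proofs upwards, and make all cuts at the root.

(D1) Reduce the formula to $a\inp,[\Dia a\out]$ and cut on $\Dia a$. The left
premise $a\inp,\Dia a\out$ follows by $\s t\out$ and $\s{id}$. The right
premise follows by $\Dia\inp$, $\st 5$, $\Dia\out$ and $\s{id}$.

In a cut-free proof, all input formulas are copies of $a\inp$. Since $\st t$
and $\st b$ are absent, they stay at the root. For the same reason the output
formula never returns to the root once $\Box\out$ has been applied. So $\s{id}$
is never reached.

(D2) Reduce the formula to $\Box a\inp,[e\inp,[a\out]]$ and cut on
$\Box\Box a$. The left premise follows by $\Box\out$, $\Box\out$, $\st 4$,
$\Box\inp$ and $\s{id}$. The right premise follows by $\Box\inp$, $\Box\inp$
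and $\s{id}$.

A cut-free proof would be a single branch ending in $\s{id}$. It cannot use
$\s 4\inp$ or $\st b$, and it can use at most one of $\st t$ and $\st 5$. Call
a bracket \emph{clean} if $\Box a\inp$ occurs nowhere inside it. If
$\s t\notin\Y$, then $\Box a\inp$ stays at the root, so all brackets are clean.
We claim that once $\Box(e\imp\Box a)\out$ has been decomposed, every sequent
has the form $\Gamma\{[\Phi,\Psi]\}$, where the displayed bracket is clean and
one of the following holds:
\begin{itemize}
\item[(a)] $\Psi=(e\imp\Box a)\out$;
\item[(b)] $e\inp$ occurs in $\Phi$, and the output formula is $\Box a\out$;
\item[(c)] $e\inp$ occurs in $\Phi$, $\Psi$ is a bracket, the output formula is
$a\out$, and its node does not contain $a\inp$.
\end{itemize}
If $\s t\notin\Y$, we also require in (b) and (c) that $e\inp$ occurs at the
top level of $\Phi$.

Initially (a) holds. The rule ${\imp}\out$ takes (a) to (b), and $\Box\out$
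takes (b) to (c). The other rules preserve each case:
\begin{itemize}
\item The principal formula of $\Box\inp$, $\s d\inp$ or $\s t\inp$ lies
outside the displayed bracket. Inside it, these rules can only add $a\inp$ at
the top level of $\Phi$.
\item The rules $\s c$ and $\st d$ only copy input material in place or add an
empty bracket.
\item The rule $\st 4$ deletes a node with no formulas and exactly one child.
This is neither the displayed node nor the node of the output formula.
\item The rule $\st 5$ occurs only if $\s t\notin\Y$. It leaves the formulas of
every node unchanged, and every ancestor of a node remains an ancestor.
\item The rule $\st t$ puts a new bracket around part of a node. Suppose this
part is $\Phi_1,\Psi$, where $\Phi=\Phi_1,\Phi_2$, and either (a) holds or
$e\inp$ occurs in $\Phi_1$. Then we display the new bracket. In all other cases
we keep the old one.
\end{itemize}
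This proves the claim. No sequent of these forms is an instance of $\s{id}$.

(D3) Reduce the formula to $a\inp,\Dia a\out$ and cut on $\Dia(a\imp a)$. The
left premise follows by $\s d\out$, ${\imp}\out$ and $\s{id}$. The rule
$\Dia\inp$ reduces the right premise to $a\inp,[(a\imp a)\inp],\Dia a\out$.
This is provable by Lemma~\ref{lem:simul}, using $\Dia R$ along the walk of
length two from the root to itself.

A cut-free proof must pass through $a\inp,\Dia a\out$. The only rules of $\N$
that apply to a sequent $a\inp,\dots,a\inp,\Dia a\out$ are $\s c$ and
$\s d\out$, since $\Dia\out$, $\s 4\out$, $\st b$, $\st 4$ and $\st 5$ need a
bracket in the conclusion. So the proof contains $a\inp,\dots,a\inp,[a\out]$.
By Theorem~\ref{thm:sound}, $a\imp\Box a$ would be a theorem of $\s{HCK}+\Z$,
and hence of classical $\s{S5}$. This is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
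Theorems \ref{thm:flat} and \ref{thm:sym} show that (i) implies (ii). This
carries over to $\s{NCK}$, since every rule instance of $\s{NCK'}$ is one of
$\s{NCK}$. Condition (ii) implies (iii) trivially, and implies (iv) by
Theorem~\ref{thm:sound}. If (i) fails, then Proposition~\ref{prop:counter}
refutes (iv), and by Theorem~\ref{thm:sound} it also refutes (iii).
\end{proof}

The conjecture of \cite{ADS15} asserts condition (iii) for the 56 pairs
described in the next statement.

\begin{corollary}\label{cor:conj}
Let $\X\subseteq\{\s d,\s t,\s 4\}$ and $\Y\subseteq\{\s d,\s b,\s 5\}$, with
$\s b\in\Y$ whenever $\s t\in\X$ and $\s 5\in\Y$. Then $\N(\X,\Y)$ is complete
for $\s{HCK}+\X+\Y$ and admits cut, except for the pairs
\[
\langle\{\s d\},\{\s b,\s 5\}\rangle,\qquad
\langle\{\s d,\s 4\},\{\s b\}\rangle,\qquad
\langle\{\s d,\s 4\},\{\s b,\s 5\}\rangle,
\]
for which both properties fail.
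\end{corollary}

\begin{proof}
The hypotheses exclude (D1) and (D2), and these three are the pairs that
satisfy (D3).
\end{proof}

The last two pairs also satisfy the hypotheses of the cut-free completeness
theorem \cite[Theorem~5.2]{ADS15}, so they must be excluded there. The step
that fails for them is the admissibility of $\st d$ claimed in
\cite[Proposition~6.1(ii)]{ADS15}. The cut-elimination theorem
\cite[Theorem~6.3]{ADS15} assumes $\s d\notin\X$ and is not affected.

\begin{corollary}[Modularity]\label{cor:modular}
For every $\Z\subseteq\{\s d,\s t,\s b,\s 4,\s 5\}$, the system
$\N(\Z\cap\{\s 4\},\Z\setminus\{\s 4\})$ is sound and complete for
$\s{HCK}+\Z$ and admits cut. No other fixed choice between the logical and the
structural rules for each of $\s d,\s t,\s 4$ has this property.
\end{corollary}

\begin{proof}
None of these pairs is defective. Conversely, $\Z=\{\s t,\s 5\}$ forces $\s t$
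to be structural by (D1), $\Z=\{\s 4\}$ forces $\s 4$ to be logical by (D2),
and $\Z=\{\s d,\s b,\s 4\}$ forces $\s d$ to be structural by (D3).
\end{proof}

%=====================================================================
\section{Complexity}

The flat calculus also determines the complexity of the four logics that
contain $\s 5$ but not $\s b$.

\begin{theorem}\label{thm:complexity}
Theoremhood is EXPTIME-complete for $\s{CK5}=\s{HCK}+\s 5$ and
$\s{CD5}=\s{CK5}+\s d$. It is PSPACE-complete for $\s{CK45}=\s{CK5}+\s 4$ and
$\s{CD45}=\s{CD5}+\s 4$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} We use Proposition~\ref{prop:flat}, with $S$ the set of
subformulas of the input and $n=|S|$. There are $2^{O(n^2)}$ flat sequents, so
the set of derivable ones can be computed in exponential time.

Now let $\s 4,\s 5\in\Z$. In a smallest derivation no sequent repeats along a
branch. Going up a branch, neither $w^-$ nor $\beta(w)$ ever shrinks, so the
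pair $(w^-,\beta(w))$ takes $O(n^2)$ values. Every set $\Theta$ in a goal on
the branch has the form $\emptyset$, $u_B$, $v^-$ or $u_B\cup v^-$, for states
$u,v$ on the branch. So only polynomially many goals occur. The premise of
$\s{enter}$ or $\s{jump}$ is determined by $(w^-,\beta(w))$, the goal and the
name $B$, so there are polynomially many such steps. Between them the state
only grows. Hence all branches have polynomial length. Proof search therefore
runs in alternating polynomial time, which is PSPACE.

\emph{PSPACE-hardness.} Erasing the modalities sends theorems to intuitionistic
theorems. So the logics are conservative over intuitionistic propositional
logic, which is PSPACE-hard \cite{Sta79}.

\emph{EXPTIME-hardness.} Let $A$ and $C$ be built from atoms, $\bot$, $\imp$
and $\Box$. It is EXPTIME-hard to decide whether $C$ is derivable from $A$ and
the axioms of classical $\s K$ by modus ponens and necessitation \cite{CL94}.
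By the usual canonical model construction, this holds if and only if $C$ is
true everywhere in each Kripke model in which $A$ is true everywhere. Take a
fresh atom $p$, and define a relativized G\"odel--Gentzen translation by
\[
a^*=\neg\neg a,\qquad\bot^*=\bot,\qquad(D_1\imp D_2)^*=D_1^*\imp D_2^*,\qquad
(\Box D)^*=\neg\neg\Box(p\imp D^*).
\]
Put
\[
H=p\imp A^*,\qquad E=H\wedge\Dia\Box H,\qquad F=E\imp(p\imp C^*).
\]
We show that $F$ is a theorem of $\s{CK5}$ if $C$ is derivable from $A$, and is
not a theorem of $\s{CD5}$ otherwise.

The two halves of $\s 5$ give $E\imp\Box E$. We show by induction that
$\s{CK5}$ proves $E\imp(p\imp D^*)$ for every $D$ derivable from $A$. All
translated formulas are stable under double negation, so instances of classical
tautologies translate to theorems. The translation of $\s k_1$ follows from
necessitation and $\s k_1$. The cases of $A$ and modus ponens are clear. For
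necessitation, $E\imp(p\imp D^*)$ yields $\Box E\imp\Box(p\imp D^*)$, and
hence $E\imp(\Box D)^*$.

Conversely, take a Kripke model in which $A$ is true everywhere and $C$ fails
at a point $x$. Add a point $\infty$ that sees every point and is seen by every
point, itself included. Make $p$ true exactly at the old points. On the Boolean
algebra of all sets of points, let $\Box$ be the usual Kripke operation. Let
$\Dia U$ be the whole set if $\infty\in U$, and empty otherwise.

If $\Box U\ne\emptyset$ then $\infty\in U$, which gives \eqref{eq:k2} and
$\s d$. Since $\Dia U$ is empty or the whole set, $\Dia U\subseteq\Box\Dia U$.
If $\infty\in\Box U$ then $U$ is the whole set, so
$\Dia\Box U\subseteq\Box U$. Thus this is a $\{\s d,\s 5\}$-algebra. At old
points $D^*$ has the original truth value of $D$, by induction on $D$. So $H$
and $E$ hold everywhere, and $F$ fails at $x$.
\end{proof}

%=====================================================================
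\section{Conclusions}

The rules of Arisaka, Das and Stra\ss burger suffice for a cut-free and modular
treatment of the whole constructive cube, and Theorem~\ref{thm:main} says
exactly how they may be combined. The logical rules for $\s 4$ are not needed
for $\s b$ or for $\s 5$. With $\s b$, the restrictions on the constructive
rules disappear once the root can be moved. With $\s 5$ and without $\s b$, it
is enough to keep the brackets side by side and move them together.

Our argument does not eliminate cuts by local rewriting. It would be useful to
have such a procedure for the newly covered systems, in view of computational
interpretations, and to know how much it must enlarge proofs.

\end{document}
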